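\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{settingN}{Setting (N)}
\newtheorem*{settingF}{Setting (F)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kbar}{\overline{K}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\ratmap}{\dashrightarrow}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\mm}{\mathfrak{m}}

\title[A short proof of the height growth bound]{A short proof of the height growth bound for rational self-maps}
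\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P15, 11G50, 14E05}
\keywords{Height growth, dynamical degree, rational map, Mahler measure}

\begin{document}

\begin{abstract}
Consider a dominant rational self-map $f$ of a $d$-dimensional normal projective variety over a number field or the function field of a curve, and an ample height $h_H\geq1$.
Hu and Song proved that, uniformly in $P$, the ratio $h_H(f^n(P))/h_H(P)$ is $O(n^{2(d-1)}\lambda_1(f)^n)$ if $\lambda_1(f)>1$ and $O(n^{2d})$ if $\lambda_1(f)=1$.
We give a short proof of the full form of their theorem, which uses no arithmetic intersection theory and treats both kinds of fields at once.
The main step is the inequality
\[
h_H(f^n(P))\leq C\deg_{1,H}(f^n)\,h_H(P)+C\Bigl(\sum_{j=0}^n\sqrt{\deg_{1,H}(f^j)}\Bigr)^2,
\]
which we obtain from Mahler measures and Cramer's rule.
The required bound on the degrees, due to Hu, is also proved in full.
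\end{abstract}

\maketitle

\section{Introduction}

The ground field in this paper is of one of two kinds.

\begin{settingN}
$K$ is a number field.
\end{settingN}

\begin{settingF}
$K$ is the function field of a smooth projective curve over an algebraically closed field of any characteristic.
\end{settingF}

In both settings we fix, over $K$, a normal projective variety $X$ of dimension $d\geq1$, a dominant rational map $f\colon X\ratmap X$, and an ample line bundle $H$ with a Weil height $h_H$.
We put $h_H^+\coloneqq\max\{1,h_H\}$ and write $X_f(\Kbar)$ for the set of points whose forward orbit never meets the indeterminacy locus of $f$.
The degrees $\deg_{k,H}(f^n)$ and the dynamical degrees $\lambda_k(f)$ are recalled in \S\ref{subsec:models}.

The basic estimate for heights along orbits says that, for each $\epsilon>0$,
\begin{equation}\label{eq:KS}
h_H^+(f^n(P))\leq C_\epsilon(\lambda_1(f)+\epsilon)^nh_H^+(P).
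\end{equation}
It was formulated by Kawaguchi and Silverman \cite{KS16}, and proved by Matsuzawa \cite{Mat20} for smooth $X$ and by Xie in general; see \cite[\S1]{HS} for the history.
Hu and Song recently removed the $\epsilon$ at the cost of a power of $n$.
To state their result, let $s$ be the largest integer in $[1,d]$ such that
\[
\lambda_k(f)=\lambda_1(f)^k\qquad\text{for all }0\leq k\leq s.
\]
In their terminology, $[0,s]$ is a maximal affine interval of $(\log\lambda_k(f))_{k=0}^d$.

\begin{theorem}[{Hu--Song \cite[Theorem~1.2]{HS}}]\label{thm:main}
In either setting, there is a constant $C>0$ such that for all $P\in X_f(\Kbar)$ and $n\geq1$,
\[
h_H^+(f^n(P))\leq C\,h_H^+(P)\cdot
\begin{cases}
n^{2(s-1)}\lambda_1(f)^n&\text{if }\lambda_1(f)>1,\\
n^{2d}&\text{if }\lambda_1(f)=1.
\end{cases}
\]
\end{theorem}

In Setting (N), the proof in \cite{HS} carries Hu's theory of degree growth \cite{Hu} over to arithmetic degrees of all codimensions.
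It uses the arithmetic Hodge index theorem \cite{YZ17}, Yuan's bigness inequality \cite{Yuan08}, and Song's formula for arithmetic dynamical degrees \cite{Song}.
Setting (F) has a separate proof, based on the relative degree formula \cite{Tru20} and a theorem of Walsh \cite{Wal20}.

Our purpose is to prove Theorem~\ref{thm:main} without these tools.
We replace them by a direct comparison between heights and ordinary degrees.

\begin{theorem}\label{thm:comparison}
In either setting, there is a constant $C>0$ such that for all $n\geq1$ and all $P\in X(\Kbar)$ at which $f^n$ is regular,
\[
h_H^+(f^n(P))\leq C\deg_{1,H}(f^n)\,h_H^+(P)+C\Bigl(\sum_{j=0}^n\sqrt{\deg_{1,H}(f^j)}\Bigr)^2.
\]
\end{theorem}

This already implies \eqref{eq:KS}.
It reduces Theorem~\ref{thm:main} to the following geometric statement.

\begin{theorem}[{Hu, cf.~\cite[Theorem~1.1]{Hu}}]\label{thm:degree}
There is a constant $C>0$ such that for all $n\geq1$,
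\[
\deg_{1,H}(f^n)\leq Cn^{2(s-1)}\lambda_1(f)^n.
\]
\end{theorem}

Theorem~\ref{thm:degree} carries part of the difficulty, so we prove it in \S\ref{sec:degree}.
The strategy there is Hu's and builds on work of Hu and Jiang \cite{HJ}: a Ptolemy inequality is followed by a maximum principle.
We shorten it in two places.
A telescoping product, like the one in the proof of \cite[Theorem~2.5]{HS}, replaces an integration over a square.
An extra term $1/n$ in the barrier function removes the need for a separate asymptotic formula at the index $s$.

The new part of the argument is Theorem~\ref{thm:comparison}.
Given a transcendence basis $t$ of $K(X)$, we measure a rational function $\phi$ by the normalized Mahler height $h_t(\phi)$ of the polynomial relation between $\phi$ and $t$.
This is an explicit version of Moriwaki's height \cite{Mor00}.
Composing both $\phi$ and $t$ with $f$ leaves the relation unchanged, so one step of the dynamics amounts to one fixed change of basis.
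We show in \S\ref{sec:heights} that a change of basis moves $\sqrt{h_t(\phi)}$ by at most a constant times the square root of the degree of $\phi$.
This is a variant of N\'eron's quasi-equivalence of heights on a curve \cite{Ner65}.
The auxiliary polynomial that we use is taken from Habegger's proof of that result \cite[\S2]{Hab}, with Cramer's rule in place of Siegel's lemma.
In \S\ref{sec:proof} we pass from functions to their values and conclude.

Apart from textbook facts about heights and intersection numbers, we assume only the existence and log-concavity of the dynamical degrees.
We do not address the results of \cite{HS} on higher arithmetic degrees.

\subsection*{Notation and terminology}
Varieties are geometrically integral, and $L\coloneqq K(X)$.
Transcendence bases are always bases of $L$ over $K$.
For an absolute value $|\cdot|$ we write $|\xi|_+\coloneqq\max\{1,|\xi|\}$.

Each place $v$ of $K$ has an absolute value $|\cdot|_v$ and a weight $w_v$.
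In Setting (N), $|\cdot|_v$ extends the usual or a $p$-adic absolute value of $\bQ$, and $w_v=[K_v:\bQ_v]/[K:\bQ]$.
In Setting (F), $v$ is a closed point of the curve, $|\cdot|_v=\exp(-\operatorname{ord}_v)$, and $w_v=1$.
The product formula reads $\sum_vw_v\log|a|_v=0$ for $a\in K^\times$.
We denote by $h$ the resulting logarithmic Weil height on $\bP^m(\Kbar)$ and on $\Kbar\subset\bP^1(\Kbar)$.
For a nonzero polynomial $R$, we let $h(R)$ be the projective height of its coefficient vector.
Our reference for heights is \cite{BG06}.

\section{Intersection numbers and degree growth}\label{sec:degree}

\subsection{Line bundles on models}\label{subsec:models}
A \emph{model} is a normal projective variety with a birational morphism to $X$.
Finitely many rational maps from $X$ to projective varieties become morphisms on a common model.
We identify a line bundle on a model with its pullbacks to higher models, which does not affect intersection numbers.
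Then $f^*D$ is defined for every line bundle $D$ on a model, and the projection formula gives
\begin{equation}\label{eq:shift}
(f^*D_1\cdots f^*D_d)=\deg(f)\,(D_1\cdots D_d),\qquad\deg(f)\coloneqq[L:f^*L].
\end{equation}

Write $D\preceq D'$ if a positive multiple of $D'-D$ has a nonzero section.
This relation is preserved by $f^*$, and it yields an inequality after intersecting with $d-1$ nef line bundles.
If $D'$ is big and $D$ is arbitrary, then $D\preceq cD'$ for all large integers $c$, by Kodaira's lemma \cite[\S2.2]{Laz04}.

The line bundles $H_n\coloneqq(f^n)^*H$, $n\geq0$, are nef and big, and $f^*H_n=H_{n+1}$.
For $0\leq k\leq d$, put
\[
\delta_k(n)\coloneqq\deg_{k,H}(f^n)\coloneqq(H_0^{d-k}\cdot H_n^k),\qquad
\lambda_k\coloneqq\lambda_k(f)\coloneqq\lim_{n\to\infty}\delta_k(n)^{1/n}.
\]
The limits exist and satisfy $\lambda_{k-1}\lambda_{k+1}\leq\lambda_k^2$ for $0<k<d$.
This follows from \cite{DS05,Tru20,Dang20}, applied to the normalization of $X_{\Kbar}$.

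Choose an integer $c\geq1$ with $H_1\preceq cH_0$ and $H_0\preceq cH_1$.
Pulling back, we get
\begin{equation}\label{eq:adjacent}
H_{n+1}\preceq cH_n,\qquad H_n\preceq cH_{n+1}\qquad(n\geq0).
\end{equation}
Hence moving one index by $1$ changes $(H_{n_1}\cdots H_{n_d})$ by a factor of at most $c$.
In particular, all these integers are positive.

For $\phi\in L$, let $D_\phi$ be the pullback of $\mathcal O(1)$ under $\phi\colon X\ratmap\bP^1$.
It is nef, and we put $\deg_H\phi\coloneqq(D_\phi\cdot H_0^{d-1})$.

\begin{lemma}\label{lem:function-degree}
Fix $u\in L$ and $z=(z_1,\dots,z_{d-1})\in L^{d-1}$.
There is a constant $C>0$ such that
\begin{enumerate}
\item $\deg_H(u\circ f^n)\leq C\delta_1(n)$ for all $n\geq0$;
\item $[L:K(\phi,z)]\leq C\deg_H\phi$ whenever $(\phi,z)$ is a transcendence basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a$ with $D_u\preceq aH_0$ and $D_{z_i}\preceq aH_0$ for all $i$.
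Then $D_{u\circ f^n}\preceq aH_n$, which gives (1).
For (2), the degree of $(\phi,z)\colon X\ratmap(\bP^1)^d$ is $(D_\phi\cdot D_{z_1}\cdots D_{z_{d-1}})\leq a^{d-1}\deg_H\phi$.
\end{proof}

\subsection{The Ptolemy inequality and consecutive degrees}
In this subsection $d\geq2$.
We use the Hodge index theorem in the following form: if $\Omega$ is a product of $d-2$ nef line bundles, then every matrix of the form $\bigl((D_i\cdot D_j\cdot\Omega)\bigr)_{i,j}$ has at most one positive eigenvalue (cf.~\cite[\S1.6]{Laz04}).
For very ample factors, this is the Hodge index theorem on a resolution of an integral surface that they cut out over $\Kbar$.
The nef case follows by taking limits.

\begin{lemma}[{cf.~\cite[Theorem~2.10(2)]{HJ} and \cite[\S2.2]{Hu}}]\label{lem:Ptolemy}
Let $\Omega$ be as above, let $D_1,\dots,D_4$ be nef, and put $b_{ij}\coloneqq(D_i\cdot D_j\cdot\Omega)$.
Then
\[
\sqrt{b_{12}b_{34}}\leq\sqrt{b_{14}b_{23}}+\sqrt{b_{13}b_{24}}.
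\]
\end{lemma}

\begin{proof}
Replace the diagonal entries of $(b_{ij})$ by $0$.
Since they were nonnegative, the new matrix still has at most one positive eigenvalue.
Its trace is zero, so it is singular or has signature $(1,3)$.
Its determinant is therefore at most $0$.
If $\alpha_1,\alpha_2,\alpha_3$ denote the three square roots in order, this determinant equals
\[
\bigl(\alpha_1^2-(\alpha_2+\alpha_3)^2\bigr)\bigl(\alpha_1^2-(\alpha_2-\alpha_3)^2\bigr),
\]
which would be positive if $\alpha_1>\alpha_2+\alpha_3$.
\end{proof}

\begin{lemma}[{cf.~\cite[Theorem~1.8]{Hu}}]\label{lem:temporal}
There is a constant $C_0\geq1$ such that for $0<k<d$ and $n\geq1$,
\[
\log\frac{\delta_k(n)^2}{\delta_k(n-1)\delta_k(n+1)}\leq C_0\,\rho_k(n),
\qquad\text{where}\quad
\rho_k(n)\coloneqq\frac{\sqrt{\delta_{k-1}(n)\delta_{k+1}(n)}}{\delta_k(n)}.
\]
\end{lemma}

\begin{proof}
For $0\leq i\leq d-k$ and $0\leq j\leq k$, put
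\[
a_{i,j}\coloneqq(H_0^{d-k-i}\cdot H_1^i\cdot H_n^{k-j}\cdot H_{n+1}^j).
\]
For $i<d-k$ and $j<k$, take $\Omega=H_0^{d-k-i-1}\cdot H_1^i\cdot H_n^{k-j-1}\cdot H_{n+1}^j$.
Lemma~\ref{lem:Ptolemy}, applied to $H_0,H_n,H_1,H_{n+1}$, gives
\[
\sqrt{a_{i,j}a_{i+1,j+1}}\leq\sqrt{a_{i,j+1}a_{i+1,j}}+\sqrt{(H_0\cdot H_1\cdot\Omega)(H_n\cdot H_{n+1}\cdot\Omega)}.
\]
By \eqref{eq:adjacent}, the last two intersection numbers are at most $c^d\delta_{k-1}(n)$ and $c^d\delta_{k+1}(n)$, while every entry of the array $(a_{i,j})$ is at least $c^{-d}\delta_k(n)$.
Thus
\[
\log\frac{a_{i,j}a_{i+1,j+1}}{a_{i,j+1}a_{i+1,j}}\leq2\log\bigl(1+c^{2d}\rho_k(n)\bigr)\leq2c^{2d}\rho_k(n).
\]
Sum over the $k(d-k)$ pairs $(i,j)$.
The left side telescopes to the logarithm of
\[
\frac{a_{0,0}\,a_{d-k,k}}{a_{0,k}\,a_{d-k,0}}
=\frac{\delta_k(n)\cdot\deg(f)\delta_k(n)}{\delta_k(n+1)\cdot\deg(f)\delta_k(n-1)},
\]
where we used \eqref{eq:shift}.
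So we may take $C_0=2d^2c^{2d}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:degree}}

\begin{proof}
If $d=1$, the claim follows from \eqref{eq:shift}, so let $d\geq2$.
If $s<d$, then $\lambda_{s-1}\lambda_{s+1}<\lambda_s^2$ by log-concavity and the maximality of $s$.
Hence $\rho_s(n)$ decays exponentially, and we can fix $n_0\geq1$ with $C_0\rho_s(n)<2/n^3$ for all $n>n_0$.
If $s=d$, put $n_0=1$.

Let $\epsilon>0$.
For integers $0\leq k\leq s$ and $n\geq1$, define
\[
\Psi(k,n)\coloneqq\log\frac{\delta_k(n)}{\lambda_1^{kn}}-k(s-k)\log(C_0n^2)+\frac1n-\epsilon n.
\]
The first term is $o(n)$ because $\lambda_k=\lambda_1^k$.
So $\Psi$ attains its maximum at some point $(k,n)$.
We claim that $k\in\{0,d\}$ or $n\leq n_0$.

Suppose instead that $0<k<d$ and $n>n_0$.
The inequality $2\Psi(k,n)\geq\Psi(k,n-1)+\Psi(k,n+1)$ and Lemma~\ref{lem:temporal} give
\begin{equation}\label{eq:max}
C_0\rho_k(n)\geq2k(s-k)\log\frac{n^2}{n^2-1}+\frac{2}{n(n^2-1)}\geq\frac{2k(s-k)}{n^2}+\frac{2}{n^3}.
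\end{equation}
If $k=s$, this contradicts the choice of $n_0$.
If $k<s$, we also have $2\Psi(k,n)\geq\Psi(k-1,n)+\Psi(k+1,n)$.
This says that $C_0\rho_k(n)\leq1/n^2$, which contradicts \eqref{eq:max}.
The claim follows.

When $k=0$ or $k=s=d$, we have $\delta_k(n)/\lambda_1^{kn}=(H^d)$ by \eqref{eq:shift}, so $\Psi(k,n)\leq\log(H^d)+1$.
There are only finitely many pairs with $n\leq n_0$.
Hence $\Psi$ has an upper bound independent of $\epsilon$.
Applying this bound to $\Psi(1,n)$ and letting $\epsilon\to0$ proves the theorem.
\end{proof}

\section{Heights of rational functions}\label{sec:heights}

In this section we attach a height on $L$ to each transcendence basis and determine how it depends on the basis.
The map $f$ enters only in Corollary~\ref{cor:iterates}.

\subsection{Mahler measures}
Let $R$ be a nonzero polynomial over $K$ in any number of variables.
For a non-archimedean place $v$, let $M_v(R)$ be the largest $v$-adic absolute value of a coefficient of $R$.
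For an archimedean place, given by an embedding $K\subset\bC$, let $\log M_v(R)$ be the mean of $\log|R|$ over the unit torus.
Put
\[
\mm(R)\coloneqq\sum_vw_v\log M_v(R).
\]
This number is unchanged if we permute the variables or multiply $R$ by an element of $K^\times$.
If $e$ is the sum of the partial degrees of $R$, then
\begin{equation}\label{eq:Mahler}
\mm(RR')=\mm(R)+\mm(R'),\qquad\mm(R)\geq0,\qquad h(R)\leq\mm(R)+e\log2;
\end{equation}
see \cite[\S1.6]{BG06}.
The middle inequality follows from the product formula, because $M_v(R)\geq|a|_v$ for all $v$, where $a$ is the lexicographically leading coefficient of $R$.

For a polynomial $R=r\prod_i(T-\xi_i)$ in one variable over a field with an absolute value, we also put
\[
M(R)\coloneqq|r|\prod_i|\xi_i|_+.
\]
In the non-archimedean case, $M(R)$ is the largest absolute value of a coefficient, by Gauss's lemma.
Over $\bC$, $\log M(R)$ is the mean of $\log|R|$ over the unit circle, by Jensen's formula.

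Let $t=(t_1,\dots,t_d)$ be a transcendence basis and let $\phi\in L$.
The polynomials in $K[T_0,\dots,T_d]$ that vanish at $(\phi,t)$ form a prime ideal of height one.
It is generated by an irreducible polynomial $R_{\phi,t}$, the \emph{relation} among $\phi,t_1,\dots,t_d$, which is unique up to $K^\times$.
If a variable occurs in $R_{\phi,t}$, then the $d$ elements corresponding to the other variables are algebraically independent.
By Gauss's lemma, $R_{\phi,t}$ is then proportional to the minimal polynomial of the remaining element over the field that they generate.

\begin{definition}
The \emph{height of $\phi$ with respect to $t$} is
\[
h_t(\phi)\coloneqq\frac{\mm(R_{\phi,t})}{\deg_{T_0}R_{\phi,t}}=\frac{\mm(R_{\phi,t})}{[K(\phi,t):K(t)]}\geq0.
\]
\end{definition}

\subsection{Change of transcendence basis}

\begin{theorem}\label{thm:basis}
For any two transcendence bases $t$ and $t'$, there is a constant $C>0$ such that for all $\phi\in L$,
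\[
\sqrt{h_{t'}(\phi)}\leq\sqrt{h_t(\phi)}+C\sqrt{\deg_H\phi}.
\]
\end{theorem}

By the Steinitz exchange lemma, we can pass from $t$ to $t'$ by changing one element at a time, and the inequalities add up along such a chain.
So we assume from now on that
\[
t=(x,z),\qquad t'=(y,z),\qquad z=(z_1,\dots,z_{d-1}).
\]
Let $G$ be the relation among $x,y,z$, scaled so that one of its coefficients is $1$.
Given an absolute value on $K$, let $\gamma\geq1$ be the maximum of the absolute values of the coefficients of $G$ in the non-archimedean case, and twice their sum in the archimedean case.
Then $\gamma=1$ for the trivial absolute value.
For a place $v$ we denote this number by $\gamma_v$; it equals $1$ for almost all $v$.

Now regard $G$ as a polynomial in two variables $U,V$ over the ring $K[z]$, with $G(x,y)=0$.
Its partial degrees are
\[
p\coloneqq\deg_UG=[K(x,y,z):K(t')],\qquad q\coloneqq\deg_VG=[K(x,y,z):K(t)],
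\]
so that
\begin{equation}\label{eq:pq}
p\,[L:K(t)]=q\,[L:K(t')].
\end{equation}
The next lemma adapts the construction in \cite[\S2]{Hab}.

\begin{lemma}\label{lem:auxiliary}
For every integer $N\geq1$ there is an element $b\in L^\times$ such that
\[
|b|\,|y|_+^{qN}\leq\gamma^{4pqN^2}\,|x|_+^{p(N+1)}
\]
for every absolute value on $L$ with $|z_1|,\dots,|z_{d-1}|\leq1$.
\end{lemma}

\begin{proof}
We look for a nonzero $Q\in K[z][U,V]$ with $\deg_UQ\leq pN$ and $\deg_VQ<q(N+1)$ such that $QG$ contains no power $V^j$ with $q\leq j<q(N+1)$.
This is a homogeneous linear system over $K[z]$.
It has
\[
\nu\coloneqq(pN+1)\,q(N+1)\leq4pqN^2
\]
unknowns and $(p(N+1)+1)\,qN=\nu-q$ equations.
By Cramer's rule, it has a nonzero solution whose nonzero entries are, up to sign, minors of the system of size less than $\nu$ (the empty minor being $1$).
For this solution,
\[
QG=A_0+V^{q(N+1)}A_1,\qquad\deg_UA_i\leq p(N+1),\quad\deg_VA_i<q.
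\]
Put $b\coloneqq A_1(x,y)$, so that $A_0(x,y)=-by^{q(N+1)}$.
If $b$ were zero, then $A_0$ and $A_1$ would both vanish at $(x,y)$.
Since $x$ is transcendental over $K(z)$ and $y$ has degree $q$ over $K(x,z)$, this would force $A_0=A_1=0$, although $QG\neq0$.
So $b\neq0$.

Take an absolute value as in the statement.
For a vector with entries in $K[z]$, let $\|\cdot\|$ be the maximum of the absolute values of the entries in the non-archimedean case, and their sum in the archimedean case.
We apply this also to coefficient vectors of polynomials in $U,V$.
Since $|z_i|\leq1$, we have $\|G\|\leq\gamma$ in the first case and $\|G\|\leq\gamma/2$ in the second, and both bounds are at least $1$.

Each row of the system consists of zeros and of coefficients of $G$, each used at most once.
A determinant is bounded by the product of the norms of its rows.
Hence $\|QG\|\leq\|Q\|\,\|G\|$ is at most $\gamma^\nu$ in the first case, and at most $\nu(\gamma/2)^\nu\leq\gamma^\nu$ in the second.
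Therefore
\[
|b|\,|y|_+^{q(N+1)}=\max\{|A_0(x,y)|,|A_1(x,y)|\}\leq\gamma^\nu\,|x|_+^{p(N+1)}\,|y|_+^{q}.
\]
Dividing by $|y|_+^q$ finishes the proof.
\end{proof}

We now let $\phi$ trade places with $x$ and $y$: we treat it as an independent variable and take the norm of $b$ down to $K(\phi,z)$.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
If $\phi$ is algebraic over $K(z)$, then $R_{\phi,t}$ and $R_{\phi,t'}$ are both the irreducible relation between $\phi$ and $z$, so $h_t(\phi)=h_{t'}(\phi)$.
We may thus assume that $(\phi,z)$ is a transcendence basis.
Then $\Lambda\coloneqq K[\phi,z]$ is a polynomial ring in $d$ variables.
Let $F$ be its fraction field and put $\ell\coloneqq[L:F]$.
List the $F$-embeddings of $L$ into $\Fbar$ as $\sigma_1,\dots,\sigma_\ell$, each repeated as often as the inseparable degree of $L/F$.

Multiply the characteristic polynomials of $x$ and $y$ in $L/F$ by elements $r,r'\in\Lambda$ so that
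\[
R\coloneqq r\prod_{i=1}^\ell(T-\sigma_ix),\qquad R'\coloneqq r'\prod_{i=1}^\ell(T-\sigma_iy)
\]
are primitive polynomials in $\Lambda[T]$.
A characteristic polynomial is a power of the minimal polynomial.
Hence, up to $K^\times$ and the order of the variables, $R$ is the $[L:K(\phi,t)]$-th power of $R_{\phi,t}$, and likewise for $R'$.
It follows that
\begin{equation}\label{eq:char}
\mm(R)=[L:K(t)]\,h_t(\phi),\qquad\mm(R')=[L:K(t')]\,h_{t'}(\phi).
\end{equation}

Let $N\geq1$, take $b$ from Lemma~\ref{lem:auxiliary}, and put
\[
\beta\coloneqq r^{p(N+1)}(r')^{-qN}\prod_{i=1}^\ell\sigma_ib\in F^\times.
\]
Consider any absolute value on $\Fbar$ with $|z_1|,\dots,|z_{d-1}|\leq1$.
Applying the lemma to the $\ell$ absolute values $|\sigma_i(\cdot)|$ on $L$ and multiplying, we obtain
\begin{equation}\label{eq:local}
|\beta|\,M(R')^{qN}\leq\gamma^{4pqN^2\ell}\,M(R)^{p(N+1)}.
\end{equation}

First apply \eqref{eq:local} to an extension of the $\pi$-adic absolute value of $F$, where $\pi$ is an irreducible element of $\Lambda$.
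This absolute value is trivial on $K$, so $\gamma=1$.
Also $M(R)=M(R')=1$, because $R$ and $R'$ are primitive.
Thus $|\beta|\leq1$ for every $\pi$, which means that $\beta\in\Lambda$.

Next we deduce that for every place $v$ of $K$,
\begin{equation}\label{eq:place}
M_v(\beta)\,M_v(R')^{qN}\leq\gamma_v^{4pqN^2\ell}\,M_v(R)^{p(N+1)}.
\end{equation}
If $v$ is non-archimedean, this is \eqref{eq:local} for an extension to $\Fbar$ of the Gauss norm $M_v$ on $\Lambda$.
Suppose that $v$ comes from an embedding $K\subset\bC$.
As $K$ is countable, almost every point of the unit torus in $\bC^d$ has algebraically independent coordinates over $K$.
Sending $(\phi,z)$ to such a point defines an embedding of $F$, which extends to $\Fbar\to\bC$.
Take the logarithm of \eqref{eq:local} for the induced absolute value and integrate over the torus.
By Jensen's formula, the result is \eqref{eq:place}.

Sum the logarithms of \eqref{eq:place} with weights $w_v$.
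Since $\beta$ is a nonzero polynomial, $\mm(\beta)\geq0$, and we get
\[
qN\,\mm(R')\leq p(N+1)\,\mm(R)+4pqN^2\ell\sum_vw_v\log\gamma_v.
\]
By \eqref{eq:char} and \eqref{eq:pq}, this gives
\[
h_{t'}(\phi)\leq\Bigl(1+\frac1N\Bigr)h_t(\phi)+C_1N\ell,
\]
where $C_1>0$ depends only on $t$ and $t'$.
Choosing $N=1+\lfloor\sqrt{h_t(\phi)/(C_1\ell)}\rfloor$, we find
\[
h_{t'}(\phi)\leq\bigl(\sqrt{h_t(\phi)}+\sqrt{C_1\ell}\bigr)^2.
\]
Finally, Lemma~\ref{lem:function-degree}(2) gives $\ell\leq C_2\deg_H\phi$ with $C_2$ independent of $\phi$.
\end{proof}

\begin{corollary}\label{cor:iterates}
For every transcendence basis $t$ and every $u\in L$, there is a constant $C>0$ such that for all $n\geq0$,
\[
\sqrt{h_t(u\circ f^n)}\leq C\sum_{j=0}^n\sqrt{\delta_1(j)}.
\]
\end{corollary}

\begin{proof}
Composition with $f$ is a $K$-embedding of $L$ into itself.
So $t\circ f$ is a transcendence basis, and for every $\phi\in L$ the tuples $(\phi,t)$ and $(\phi\circ f,t\circ f)$ have the same relation.
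Hence $h_{t\circ f}(\phi\circ f)=h_t(\phi)$.
Theorem~\ref{thm:basis} for the fixed pair of bases $t\circ f$ and $t$, together with Lemma~\ref{lem:function-degree}(1), now gives a constant $C'$ such that for all $j\geq1$,
\[
\sqrt{h_t(u\circ f^j)}\leq\sqrt{h_{t\circ f}(u\circ f^j)}+C'\sqrt{\delta_1(j)}
=\sqrt{h_t(u\circ f^{j-1})}+C'\sqrt{\delta_1(j)}.
\]
Sum over $1\leq j\leq n$, and absorb $\sqrt{h_t(u)}$ into the term $j=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Heights of values}
It remains to bound the height of $\phi(P)$ in terms of $h_t(\phi)$.
We use the familiar method of viewing $\phi(P)$ as a root of the specialized relation; compare \cite[\S2]{Sil}.
The specialization can vanish identically, and we need the bound at every point where $\phi$ is regular.
For this reason we work with a Taylor coefficient of lowest order.

\begin{lemma}\label{lem:value}
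Let $X'\subset X$ be a nonempty affine open subset and let $t\colon X'\to\bA^d$ be a finite morphism.
There is a constant $C>0$ such that for all $\phi\in L$ and all $P\in X'(\Kbar)$ at which $\phi$ is regular,
\[
h(\phi(P))\leq Ch_t(\phi)+C(1+\deg_H\phi)\Bigl(1+\sum_{j=1}^dh(t_j(P))\Bigr).
\]
\end{lemma}

\begin{proof}
The morphism $t$ is dominant, so its components form a transcendence basis.
Put $R\coloneqq R_{\phi,t}$ and $e_j\coloneqq\deg_{T_j}R$.
Then $e_0\leq[L:K(t)]$.
If $j\geq1$ and $e_j>0$, then $\phi$ and the $t_i$ with $i\neq j$ form a transcendence basis, and $e_j$ is at most the degree of $L$ over the field they generate.
By Lemma~\ref{lem:function-degree}(2), we therefore have
\begin{equation}\label{eq:partial}
e_j\leq C_1\deg_H\phi\qquad(1\leq j\leq d),
\end{equation}
with $C_1$ independent of $\phi$.

Put $\tau\coloneqq t(P)$ and expand
\[
R(T_0,\tau+Z)=\sum_\alpha R_\alpha(T_0)Z^\alpha,\qquad Z=(Z_1,\dots,Z_d).
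\]
Let $\mu$ be the least total degree $|\alpha|$ for which some $R_\alpha$ is nonzero.
We claim that $R_\alpha(\phi(P))=0$ whenever $|\alpha|=\mu$.

Take a nonzero vector $a\in\Kbar^d$.
The preimage of the line $\tau+\Kbar a$ in $X'_{\Kbar}$ is defined by $d-1$ equations, so it contains an integral curve $\Gamma$ through $P$.
On $\Gamma$ we have $t=\tau+\xi a$ for a regular function $\xi$ with $\xi(P)=0$, and $\xi\neq0$ because $t$ is finite.
Restrict the identity $R(\phi,t)=0$ to the domain $\mathcal O_{\Gamma,P}$, cancel $\xi^\mu$, and evaluate at $P$.
This gives
\[
\sum_{|\alpha|=\mu}R_\alpha(\phi(P))\,a^\alpha=0.
\]
As $a\neq0$ was arbitrary, the claim follows.

Thus $\phi(P)$ is a root of some nonzero $R_\alpha$, and Cauchy's bound for roots gives $h(\phi(P))\leq h(R_\alpha)+\log2$.
If $R=\sum r_{i,\kappa}T_0^iT_1^{\kappa_1}\cdots T_d^{\kappa_d}$, then the coefficient of $T_0^i$ in $R_\alpha$ is
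\[
\sum_{\kappa\geq\alpha}r_{i,\kappa}\prod_{j=1}^d\binom{\kappa_j}{\alpha_j}\tau_j^{\kappa_j-\alpha_j}.
\]
Since $\sum_{\kappa_j\leq e_j}\binom{\kappa_j}{\alpha_j}=\binom{e_j+1}{\alpha_j+1}\leq2^{e_j}$, estimating at each place gives
\[
h(R_\alpha)\leq h(R)+\sum_{j=1}^de_j\bigl(h(\tau_j)+\log2\bigr).
\]
By \eqref{eq:Mahler}, $h(R)\leq e_0h_t(\phi)+(e_0+\dots+e_d)\log2$.
The lemma follows from these bounds, \eqref{eq:partial}, and $e_0\leq[L:K(t)]$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:comparison} and \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Embed $X$ in $\bP^m$ by a basis $x_0,\dots,x_m$ of sections of a very ample multiple of $H$.
On $X(\Kbar)$, each of $h_H^+$ and $1+h$ is bounded by a constant multiple of the other.
For each affine chart $X_i\coloneqq\{x_i\neq0\}$, Noether normalization provides a finite morphism $t^{(i)}\colon X_i\to\bA^d$.
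Its components are fixed polynomials in the affine coordinates, so their values at $P\in X_i(\Kbar)$ have height $O(h_H^+(P))$.

Let $f^n$ be regular at $P$, and choose $i$ and $k$ with $P\in X_i$ and $f^n(P)\in X_k$.
The functions $\phi_l\coloneqq(x_l/x_k)\circ f^n$ are regular at $P$, and
\[
h(f^n(P))\leq\sum_{l=0}^mh(\phi_l(P)).
\]
Apply Lemma~\ref{lem:value} to $\phi_l$ with $t=t^{(i)}$.
Bound $\deg_H\phi_l$ by Lemma~\ref{lem:function-degree}(1) and $h_t(\phi_l)$ by Corollary~\ref{cor:iterates}.
As $\delta_1(n)\geq1$, we obtain
\[
h(\phi_l(P))\leq C\delta_1(n)\,h_H^+(P)+C\Bigl(\sum_{j=0}^n\sqrt{\delta_1(j)}\Bigr)^2.
\]
Only finitely many bases $t^{(i)}$ and functions $x_l/x_k$ occur, so $C$ can be chosen independently of $P$ and $n$.
Summing over $l$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every iterate of $f$ is regular at $P\in X_f(\Kbar)$.
By Theorem~\ref{thm:degree}, there is a constant $C_1$ with $\delta_1(j)\leq C_1n^{2(s-1)}\lambda_1^j$ for all $n\geq1$ and $0\leq j\leq n$.
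Theorem~\ref{thm:comparison} therefore gives
\begin{equation}\label{eq:final}
h_H^+(f^n(P))\leq C_2\,n^{2(s-1)}\biggl(\lambda_1^n\,h_H^+(P)+\Bigl(\sum_{j=0}^n\lambda_1^{j/2}\Bigr)^2\biggr).
\end{equation}
If $\lambda_1>1$, the squared sum is $O(\lambda_1^n)$, which gives the first case.
If $\lambda_1=1$, it equals $(n+1)^2$, and the second case follows because $s\leq d$.
\end{proof}

\begin{remark}
When $\lambda_1(f)=1$, inequality \eqref{eq:final} gives the slightly sharper bound
\[
h_H^+(f^n(P))\leq C\bigl(n^{2(d-1)}h_H^+(P)+n^{2d}\bigr).
\]
So the extra factor $n^2$ affects only the term that is independent of $P$.
The squared sum of square roots in Theorem~\ref{thm:comparison} cannot be replaced by $\sum_j\deg_{1,H}(f^j)$.
Indeed, for translation by a non-torsion point on an elliptic curve over a number field, the degrees are constant while heights grow like $n^2$.
\end{remark}

\end{document}
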